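# Minimal submanifolds with equal Kähler angles in Kähler–Einstein manifolds of positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed minimal submanifold of real dimension $2n$, with equal Kähler angles, in a Kähler–Einstein manifold $N$ of complex dimension $2n$ and Einstein constant $\lambda$. Salavessa and Valli proved that $M$ is complex or Lagrangian if $n=2$ and $\lambda\ne0$, or if $n\ge3$ and $\lambda<0$. We treat the remaining non-Ricci-flat case, $n\ge3$ and $\lambda>0$. We prove the dichotomy in $\mathbb{CP}^{2n}$ and in every compact Hermitian symmetric space. We also prove it in every $N$ when the complex points of $M$ have codimension greater than two. It is false in general: for each $n\ge3$ we construct a closed counterexample, in an incomplete $N$, whose complex points have codimension exactly two.

## 1. Introduction

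Let $(N,J,g)$ be a Kähler manifold of complex dimension $2n$, with Kähler form $\omega=g(J\cdot,\cdot)$ and $\mathrm{Ric}=\lambda g$. As in [SV], $N$ is not assumed complete. Let $M$ be a connected immersed submanifold of real dimension $2n$, and write $\alpha=\omega|_M=g(A\cdot,\cdot)$.

We say that $M$ has *equal Kähler angles* if $A^2=-\cos^2\theta\cdot\mathrm{Id}$ for a function $\theta:M\to[0,\pi/2]$. A point is *complex* if $\theta=0$ there, and *Lagrangian* if $\theta=\pi/2$.

### Known results

The following theorem extends work of Wolfson [W] on surfaces.

**Theorem (Salavessa–Valli [SV]).** *Let $M$ be minimal with equal Kähler angles.*

1. *If $n=2$ and $\lambda\neq0$, then $M$ is complex or Lagrangian.*
2. *If $n\ge3$, $\lambda<0$, and $M$ is closed and orientable, then $M$ is complex or Lagrangian.*
3. *If $n\ge3$, $\lambda=0$, and $M$ is closed and orientable, then $\theta$ is constant.*

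This is the published form. The first arXiv version assumed compactness in (1), and the absence of complex points in (2) and (3). Part (1) is also due to Ghigi [G].

Later work relaxed minimality, with the same sign restrictions on $\lambda$; see [S] and [LS, Proposition 5.3]. The sets of complex and Lagrangian points were studied in [SP].

For $n\ge3$ and $\lambda>0$, the results I know of require either that $\theta$ be constant, or that $n\le4$ and $M$ itself have nonnegative isotropic scalar curvature, which forces $\theta$ to be constant [SV, S].

### New results

Extend $g$ and the curvature tensor $\mathrm{Rm}$ complex-multilinearly. Our sign is such that $\mathrm{Rm}(X,Y,Y,X)$ is the sectional curvature of a real orthonormal pair. Put
$$K(Z,W)=\mathrm{Rm}(Z,W,\bar W,\bar Z).$$
The *isotropic curvatures* [MM] are the numbers $K(Z,W)$ for Hermitian-orthonormal pairs with $g(Z,Z)=g(Z,W)=g(W,W)=0$.

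The first result is local.

**Theorem A.** *Let $n\ge3$, and let $M$ be minimal with equal Kähler angles, not necessarily compact or complete.*

1. *If $M$ has one Lagrangian point, then $M$ is Lagrangian. Thus $\alpha$ is either zero or symplectic.*
2. *If $\lambda\ne0$ and $p$ is a critical point of $\theta$ with $0<\theta(p)<\pi/2$, then some isotropic curvature of $N$ at $p$ is at most $-\dfrac{\lambda}{2n(n-2)}$.*

Part (1) fails for $n=2$; an example in $\mathbb C^4$ is given in [S, §1].

**Theorem B.** *Let $n\ge3$ and $\lambda>0$, and let $M$ be closed and minimal with equal Kähler angles. Then $M$ is complex or Lagrangian under any one of the following hypotheses.*

* **(a)** *All isotropic curvatures of $N$ exceed $-\dfrac{\lambda}{2n(n-2)}$. This holds for $\mathbb{CP}^{2n}$ and for every Einstein Hermitian symmetric space of compact type.*
* **(b)** *$n=3$ and $N$ has positive holomorphic sectional curvature.*
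* **(c)** *The set of complex points of $M$ has covering dimension less than $2n-2$; for instance, it is empty or finite. In this case $M$ is Lagrangian.*

Some hypothesis is necessary, and the bound in (c) is optimal.

**Theorem C.** *For every $n\ge3$ and $\varepsilon\in(0,1)$ there are a Kähler manifold $N$ of complex dimension $2n$ with $\mathrm{Ric}=(n-2)g$ and a minimal embedding $\mathbb{CP}^n\to N$ with equal Kähler angles, such that*
$$\tan^2\frac\theta2=\frac{\varepsilon|X_0|^2}{|X_0|^2+\dots+|X_n|^2}.$$
*The embedding is neither complex nor Lagrangian, and its complex points form a hyperplane.*

So part (2) of the Salavessa–Valli theorem does not extend as stated to $\lambda>0$. The manifold $N$ in Theorem C is a neighbourhood of $M$ and is incomplete. I do not decide whether a counterexample exists with $N$ compact.

Theorems A and B are proved in §§2–3. Theorem C is proved in §5, using a Cauchy–Kovalevskaya theorem in higher codimension proved in §4.

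## 2. The angle as a Kähler potential

Let $M$ have equal Kähler angles, and put $c=\cos\theta$ and $s=\sin\theta$. Since $|\alpha|^2=nc^2$, the function $c$ is locally Lipschitz, and it is smooth where positive. On $\{c>0\}$, the tensor $I=A/c$ is an orthogonal almost complex structure. Write
$$d^I\varphi=-d\varphi\circ I=g(I\nabla\varphi,\cdot).$$
On $M^*=\{0<c<1\}$ put
$$u=\operatorname{artanh}c=-\log\tan(\theta/2),\qquad du=s^{-2}dc.$$
Let $\mathrm{II}$ be the second fundamental form and $H$ its trace.

Where $c<1$, an orthonormal frame $E_1,\dots,E_{2n}$ of $TM$ is a complex frame of $(TN,J)|_M$. Let $\xi$ be the imaginary part of the connection form of $\det_{\mathbb C}TN$ in the frame $E_1\wedge\dots\wedge E_{2n}$. It does not depend on the orthonormal frame. The curvature of $\det_{\mathbb C}TN$ is $-i$ times the Ricci form, so
$$d\xi=-\lambda\alpha.\tag{1}$$

The next lemma combines known identities [SV; S, §3], the case $n=2$ being in [G]. We include the proof to fix signs.

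**Lemma 1.** *On $M^*$, without assuming minimality,*
$$\delta\alpha=(n-2)s^2\,d^Iu,\qquad \xi=s^{-2}g(H,J\,\cdot)-(n-2)\,d^Iu.\tag{2}$$

*Proof.* Orient $M^*$ by $I$. The form $*(c^{n-2}\alpha)=\alpha^{n-1}/(n-1)!$ is closed, so $\delta(c^{n-2}\alpha)=0$. Hence $\delta\alpha=(n-2)c^{-1}\iota_{\nabla c}\alpha=(n-2)d^Ic$, which is the first identity.

Put $T(X,Y,Z)=g(\mathrm{II}(X,Y),JZ)$. Since $\omega$ is parallel,
$$(\nabla_X\alpha)(Y,Z)=-T(X,Y,Z)+T(X,Z,Y).$$
Taking a trace gives
$$\delta\alpha(X)=g(H,JX)-\sum_jT(X,E_j,E_j).$$
The vectors $(JE_k-AE_k)/s$ form an orthonormal normal frame, so
$$\nabla^N_XE_j=\nabla^M_XE_j+s^{-2}\sum_kT(X,E_j,E_k)(JE_k-AE_k).$$
The imaginary part of the trace of this connection matrix is
$$\xi(X)=s^{-2}\sum_jT(X,E_j,E_j)=s^{-2}\big(g(H,JX)-\delta\alpha(X)\big).$$
This gives the second identity. ∎

Now let $M$ be minimal and $n\ge3$, and put $\kappa=\lambda/(n-2)$. By (1) and (2),
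$$dd^Iu=\kappa\alpha\quad\text{on }M^*.\tag{3}$$
We have $\alpha^n=n!\,c^n\,\mathrm{vol}$ and $d^Iu\wedge\alpha^{n-1}=(n-1)!\,c^{n-1}\iota_{\nabla u}\mathrm{vol}$. Wedging (3) with the closed form $\alpha^{n-1}$ therefore gives
$$\operatorname{div}(c^{n-1}\nabla u)=n\kappa c^n\quad\text{on }M^*.\tag{4}$$
On functions we use $\Delta=\operatorname{div}\nabla$.

## 3. Rigidity

### Proof of Theorem A(1)

On $\{c<1\}$ define
$$G=\int_0^c\frac{r^{n-1}}{1-r^2}\,dr.$$
Then $c^n\le nG$, and (4) gives
$$\Delta G=n\kappa c^n\le n^2|\kappa|\,G\quad\text{on }M^*.$$

Suppose that the closed set $L=\{c=0\}$ is neither empty nor all of $M$. Choose a point outside $L$ and very close to $\partial L$, and let $D$ be the largest open geodesic ball about it that misses $L$. Then $D$ is a small smooth ball, $c<1$ on $\bar D$, and $\partial D$ contains a point $q\in L$.

We have $G>0$ in $D$ and $G(q)=0$. Hopf's boundary point lemma [GT, §3.2], applied to the operator $\Delta-n^2|\kappa|$, gives
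$$\liminf\frac{G(x)}{\operatorname{dist}(x,q)}>0$$
as $x\to q$ along the radius of $D$. But $c$ is Lipschitz, so $G(x)=O(\operatorname{dist}(x,q)^n)$. This is a contradiction. ∎

### Critical points of the angle

The almost complex structure $I$ is not known to be integrable. The key observation is that the $(2,0)$-part of (3) forces its Nijenhuis tensor to vanish at critical points of $u$.

**Lemma 2.** *If $\lambda\neq0$, $p\in M^*$ and $du(p)=0$, then $\nabla\alpha(p)=0$.*

*Proof.* Let $Z,W$ be local vector fields of type $(1,0)$ for $I$, and put $V=[Z,W]^{0,1}$. Since $\alpha$ has type $(1,1)$, equation (3) gives
$$0=dd^Iu(Z,W)=du\big(I[Z,W]-i[Z,W]\big)=-2i\,Vu$$
on a whole neighbourhood of $p$. Differentiating along $\bar V$ and using $du(p)=0$, we get $\operatorname{Hess}u(\bar V,V)=0$ at $p$. Applying (3) again at $p$,
$$i\kappa c\,|V|^2=\kappa\,\alpha(\bar V,V)=dd^Iu(\bar V,V)=2i\operatorname{Hess}u(\bar V,V)=0.$$
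Thus $V(p)=0$, and the Nijenhuis tensor of $I$ vanishes at $p$.

The fundamental form $\alpha/c$ of $(g,I)$ satisfies $d(\alpha/c)=0$ at $p$. On an almost Hermitian manifold, $\nabla I$ is a pointwise linear expression in the Nijenhuis tensor and the differential of the fundamental form [KN, Ch. IX, Proposition 4.2]. Hence $\nabla I(p)=0$. Since $dc(p)=0$, also $\nabla\alpha(p)=0$. ∎

### Proof of Theorem A(2)

All computations take place at $p$. Let $Z_1,\dots,Z_n$ be a basis of $(1,0)$-vectors for $I$ with $g(Z_j,\bar Z_k)=\delta_{jk}$. The Weitzenböck formula for the closed form $\alpha$ reads
$$\tfrac12\Delta|\alpha|^2=|\nabla\alpha|^2-\langle d\delta\alpha,\alpha\rangle+4c^2\sum_{j,k}K^M(Z_j,Z_k).$$
For this form of the curvature term see [SV, Lemma 3.2 of the first arXiv version], where the normalization is $|Z_j|^2=1/2$.

By (4), $\Delta c=n\kappa cs^2$, so the left side equals $n^2\kappa c^2s^2$. By (2) and (3), $d\delta\alpha=\lambda s^2\alpha$. By Lemma 2, $\nabla\alpha=0$. Therefore
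$$\sum_{j,k}K^M(Z_j,Z_k)=\frac{s^2}{4}(n^2\kappa+n\lambda)=\frac{n(n-1)}{2(n-2)}\lambda s^2.$$
Since $\sum_j\mathrm{II}(Z_j,\bar Z_j)=H/2=0$, the Gauss equation gives
$$\sum_{j,k}K^N(Z_j,Z_k)=\frac{n(n-1)}{2(n-2)}\lambda s^2+\sum_{j,k}|\mathrm{II}(Z_j,\bar Z_k)|^2.\tag{5}$$

Decompose $Z_j$ into types for $J$:
$$Z_j=\cos(\theta/2)\,e_j+\sin(\theta/2)\,\bar f_j,\qquad e_j,f_j\in T^{1,0}_pN.$$
We have $\omega(Z_j,\bar Z_k)=ic\,\delta_{jk}$ and $g(Z_j,Z_k)=\omega(Z_j,Z_k)=0$. It follows that $e_1,\dots,e_n,f_1,\dots,f_n$ is a unitary basis of $T^{1,0}_pN$. Using the curvature of $N$, set
$$\mathsf A=\sum_{j,k}\mathrm{Rm}(e_j,\bar e_j,e_k,\bar e_k),\quad
\mathsf B=\sum_{j,k}\mathrm{Rm}(e_j,\bar e_j,f_k,\bar f_k),\quad
\mathsf C=\sum_{j,k}\mathrm{Rm}(e_j,\bar e_k,f_j,\bar f_k).$$
These numbers are real. The Einstein condition gives $\mathsf A+\mathsf B=n\lambda$. It also shows that $\mathsf A$ is unchanged when the $e_j$ are replaced by the $f_j$.

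The curvature of a Kähler manifold sees only the $(1,1)$-part of a bivector, and
$$(Z_j\wedge Z_k)^{1,1}=\tfrac s2\,(e_j\wedge\bar f_k-e_k\wedge\bar f_j).$$
By the Kähler symmetries, the left side of (5) is therefore $\frac{s^2}{2}(\mathsf B-\mathsf C)$. Hence
$$\mathsf B-\mathsf C\ \ge\ \frac{n(n-1)}{n-2}\,\lambda.\tag{6}$$

Now put $U_j=(e_j+\bar f_j)/\sqrt2$ and $V_k=(\bar e_k-f_k)/\sqrt2$. For all $j,k$, the pair $U_j,V_k$ is Hermitian-orthonormal and spans an isotropic plane. Moreover
$$(U_j\wedge V_k)^{1,1}=\tfrac12(e_j\wedge\bar e_k+f_k\wedge\bar f_j).$$
Using (6),
$$\sum_{j,k}K^N(U_j,V_k)=\tfrac12(\mathsf A+\mathsf C)=\tfrac12\big(n\lambda-(\mathsf B-\mathsf C)\big)\le-\frac{n\lambda}{2(n-2)}.$$
One of the $n^2$ terms is at most $-\lambda/(2n(n-2))$. ∎

### Proof of Theorem B

Suppose that $M$ is neither complex nor Lagrangian. By Theorem A(1) and compactness, $0<\min c<1$. A minimum point of $c$ is therefore a critical point in $M^*$, and (6) holds there.

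**(a)** The curvature hypothesis contradicts Theorem A(2). Symmetric spaces of compact type have nonnegative curvature operator, so they satisfy the hypothesis.

**(b)** For $n=3$, inequality (6) reads $\mathsf B-\mathsf C\ge6\lambda=2(\mathsf A+\mathsf B)$. That is,
$$2\mathsf A+\mathsf B+\mathsf C\le0.$$
Let $z_j$ be independent standard complex Gaussian variables, and let $\varphi$ be an independent uniform angle. The mean of $\mathrm{Rm}(X,\bar X,X,\bar X)$ equals $2\mathsf A$ for $X=\sum z_je_j$. It equals $4(\mathsf A+\mathsf B+\mathsf C)$ for $X=\sum(z_je_j+e^{i\varphi}\bar z_jf_j)$. Both means are positive, so $2\mathsf A+\mathsf B+\mathsf C>0$, a contradiction.

**(c)** Let $\mathcal C$ be the compact set of complex points. By (3), $\alpha=d\eta$ on $M\setminus\mathcal C=M^*$, with $\eta=d^Iu/\kappa$.

The dimension hypothesis gives $\check H^{2n-2}(\mathcal C;\mathbb R)=0$. By continuity of Čech cohomology, $\alpha^{n-1}=d\beta$ on a neighbourhood of $\mathcal C$. Take a cutoff $\chi$ supported in that neighbourhood and equal to $1$ near $\mathcal C$. Then $\gamma=\alpha^{n-1}-d(\chi\beta)$ is closed and compactly supported in $M\setminus\mathcal C$, so
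$$\int_M\alpha^n=\int_M\alpha\wedge\gamma=\int_Md(\eta\wedge\gamma)=0.$$
This is impossible, because $\alpha$ is symplectic. Hypothesis (c) also excludes the complex case, so $M$ is Lagrangian. ∎

## 4. An extension theorem

For Theorem C we must solve a Monge–Ampère equation near a compact submanifold. Its normal bundle need not have a line subbundle, so we cannot simply enlarge it to a hypersurface and apply the usual Cauchy–Kovalevskaya theorem. We use the following substitute.

**Proposition 3.** *Let $S$ be a closed real-analytic submanifold, of codimension $m\ge1$, of a real-analytic Riemannian manifold $(Y,g_0)$, with $S$ compact. Let $\mathcal F[\psi]$ be a scalar second-order operator given by a real-analytic function near the zero section of the bundle of $2$-jets. Assume that:*

* *$\mathcal F[0]$ vanishes on $S$;*
* *the linearization of $\mathcal F$ at $0$ is $\Delta_{g_0}$ plus lower-order terms.*

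*Then $\mathcal F[\psi]=0$ has a real-analytic solution near $S$ whose $2$-jet vanishes along $S$.*

The proof is by majorants. It combines Nagumo's weighted norms [N] with Banach's theorem [Ba], which states that a symmetric $k$-linear form $\Lambda$ on Euclidean space satisfies
$$\sup_{|\eta_i|=1}|\Lambda(\eta_1,\dots,\eta_k)|=\sup_{|\eta|=1}|\Lambda(\eta,\dots,\eta)|.$$
By separation of convex sets, Banach's theorem has the following dual form (see also [FL]).

$(*)$ *For unit vectors $\eta_1,\dots,\eta_k\in\mathbb R^m$, the polynomial $\prod_i\langle\eta_i,y\rangle$ is a finite convex combination of polynomials $\pm\langle\eta,y\rangle^k$ with $|\eta|=1$.*

*Proof of Proposition 3.*

**Step 1: normal form.** Let $P\to S$ be the orthonormal frame bundle of the normal bundle, with group $\Gamma=O(m)$. The map $(p,y)\mapsto\exp(py)$ identifies functions near $S$ with $\Gamma$-invariant functions near $P\times\{0\}$ in $P\times\mathbb R^m$.

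Choose finitely many analytic vector fields spanning $TS$, for instance gradients of Laplace eigenfunctions. Let $X_a$ be their horizontal lifts to $P$. Let $q(\psi)$ be the list of all derivatives
$$X_{a_1}\cdots X_{a_i}\,\partial_y^\beta\psi,\qquad i+|\beta|\le2.$$
Call the entries with $|\beta|=2$ *principal*.

For invariant $\psi$, the map from the $2$-jet of $\psi$ on $Y$ to $q(\psi)$ is an injective analytic bundle map. It therefore has an analytic left inverse. Along $S$ we have
$$\Delta_{g_0}\psi=\Delta_y\psi+\Delta_S(\psi|_S)+\text{first-order terms}.$$
Consequently, for invariant $\psi$ we can write
$$\mathcal F[\psi]=\Delta_y\psi-\mathcal G(p,y,q(\psi)),$$
where $\mathcal G$ is analytic near $P\times\{0\}\times\{0\}$ and
$$\mathcal G(p,0,0)=0,\qquad\frac{\partial\mathcal G}{\partial q_\mu}(p,0,0)=0\quad\text{for every principal entry }q_\mu.\tag{7}$$

**Step 2: norms.** Take a complexification of $P$ to which the action of $\Gamma$ extends by biholomorphisms, such as a Grauert tube of an invariant analytic metric. Give it an invariant Hermitian metric. Choose a small invariant, relatively compact tubular neighbourhood $\Omega$ of $P$ such that:

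* the $X_a$ extend holomorphically to a neighbourhood of $\bar\Omega$;
* $\mathcal G$ extends to a bounded holomorphic function on the product of $\Omega$ with a polydisc.

Put $\varrho(z)=\min\{1,\operatorname{dist}(z,\partial\Omega)\}$. For $b$ holomorphic on $\Omega$ and real on $P$, set $|b|_l=\sup_\Omega\varrho^l|b|$. Then
$$|bb'|_{l+l'}\le|b|_l|b'|_{l'},\qquad|b|_{l+1}\le|b|_l,\qquad|X_ab|_{l+1}\le C(l+1)|b|_l.$$
The last inequality is Cauchy's estimate along the complex flow of $X_a$ through $z$. One uses a time disc of radius $\varrho(z)/(C'(l+2))$, on which $\varrho\ge(1-\frac1{l+2})\varrho(z)$.

Let $F$ be a homogeneous polynomial of degree $k$ in $y$ with such functions as coefficients. Define
$$[F]_l=\inf\Big\{\sum_j|b_j|_l:\ F=\sum_jb_j\,\langle\eta_j,y\rangle^k,\ \ \eta_j\in\mathbb R^m,\ |\eta_j|=1\Big\},$$
where the sums are finite. The powers $\langle\eta,y\rangle^k$ span the homogeneous polynomials, so $[F]_l$ is finite exactly when all coefficients of $F$ have finite norm $|\cdot|_l$. Using $(*)$ for the first inequality, we obtain
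$$[FF']_{l+l'}\le[F]_l[F']_{l'},\qquad[\partial_{y_i}F]_l\le k[F]_l,\qquad[X_aF]_{l+1}\le C(l+1)[F]_l.\tag{8}$$

Averaging over $\Gamma$ does not increase $[\,\cdot\,]_l$. Indeed, the average of $b\langle\eta,y\rangle^k$ is $\int_\Gamma b(p\gamma)\langle\gamma\eta,y\rangle^kd\gamma$. Partition $\Gamma$ into small Borel sets $\Gamma_i$ and choose $\gamma_i\in\Gamma_i$. The sum
$$\sum_i\Big(\int_{\Gamma_i}b(p\gamma)\,d\gamma\Big)\langle\gamma_i\eta,y\rangle^k$$
has norm at most $|b|_l$. Its finitely many coefficients converge in $|\cdot|_l$ to those of the average as the mesh tends to zero.

**Step 3: inverting $\Delta_y$.** For a unit vector $\eta$,
$$\Delta_y\langle\eta,y\rangle^{k+2}=(k+1)(k+2)\langle\eta,y\rangle^k.$$
Let $F_k$ be invariant of degree $k$, with $[F_k]_k<\infty$. Choose a nearly optimal representation of $F_k$, solve term by term, and average. This gives an invariant $\psi_{k+2}$ of degree $k+2$ with
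$$\Delta_y\psi_{k+2}=F_k,\qquad[\psi_{k+2}]_k\le\frac{2[F_k]_k}{(k+1)(k+2)}.\tag{9}$$
If $i+|\beta|\le2$, then $X_{a_1}\cdots X_{a_i}\partial_y^\beta\psi_{k+2}$ has degree $k+2-|\beta|\ge k+i$. By (8) and (9),
$$[X_{a_1}\cdots X_{a_i}\partial_y^\beta\psi_{k+2}]_{k+2-|\beta|}\le C_1[F_k]_k,\tag{10}$$
with $C_1$ independent of $k$.

**Step 4: recursion and convergence.** We seek $\psi=\sum_{k\ge1}\psi_{k+2}$. Let $F_k$ be the part of degree $k$ in $y$ of $\mathcal G(p,y,q(\psi))$. By (7), $F_0=0$ and $F_k$ depends only on $\psi_3,\dots,\psi_{k+1}$. It is invariant when these are, because $\mathcal G(p,y,q(\psi))=\Delta_y\psi-\mathcal F[\psi]$ for invariant $\psi$. Thus (9) defines an invariant formal solution recursively.

Put $v(t)=\sum_{k\ge1}[F_k]_kt^k$, and write $\ll$ for coefficientwise inequality. Measure the degree-$k$ part of any series by $[\,\cdot\,]_k$. By (10), the principal entries of $q(\psi)$ are majorized by $C_1v$, and the others by $C_1(t+t^2)v$. Each $y_i$ is majorized by $t$. Cauchy's estimates for the Taylor coefficients of $\mathcal G$, together with (7) and (8), give a constant $C_2$ such that
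$$v\ll\Phi(t,v):=C_2t+C_2(t+t^2)v+\sum_{j\ge2}C_2^j\big(t+(1+t+t^2)v\big)^j.$$

Since $\Phi(0,0)=\partial_v\Phi(0,0)=0$, the implicit function theorem gives a convergent series $V(t)$ with $V=\Phi(t,V)$ and $V(0)=0$. The $k$-th coefficient of $\Phi(t,v(t))$ is a polynomial, with nonnegative coefficients, in the earlier coefficients of $v$. By induction, $v\ll V$.

Finally, $|\psi_{k+2}(z,y)|\le\varrho(z)^{-k}[F_k]_k|y|^{k+2}$ for $z\in\Omega$ and $y\in\mathbb C^m$. So the series for $\psi$ converges uniformly on a complex neighbourhood of $P\times\{0\}$. Its sum is invariant, solves the equation, and is $O(|y|^3)$. ∎

## 5. Proof of Theorem C

We build the ambient metric around the submanifold, as Bryant does for calibrated embeddings in [Br]. The complex manifold, the embedding, and the metric along the embedding are all explicit.

### Step 1: the complex manifold and the embedding

Use homogeneous coordinates $[X_0:X]$ on $\mathbb{CP}^n$, with $X\in\mathbb C^n$. Put
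$$t=\frac{|X_0|^2}{|X_0|^2+|X|^2},\qquad\tau=\varepsilon t,\qquad f=\frac{\tau}{1-\tau}.$$
In the affine chart $x=X/X_0$, let $\phi_0=\log(1+|x|^2)=-\log t$. We normalize the Fubini–Study form as $\omega_{FS}=i\partial\bar\partial\phi_0$. Note that $\det\big((\phi_0)_{j\bar k}\big)=t^{n+1}$.

Define $\nu\ge0$ on $[0,1]$ by
$$\nu(t)^n=\int_t^1n(1-r)^{n-1}\frac{\varepsilon r}{(1-\varepsilon r)^n}\,dr,$$
and put $\nu_0=\nu(0)$. The function $\nu/(1-t)$ is positive and analytic on $[0,1]$, and
$$-\nu'\Big(\frac{\nu}{1-t}\Big)^{n-1}=\frac{\tau}{(1-\tau)^n}.\tag{11}$$
Hence $-\nu'/t$ is positive and analytic on $[0,1]$, and $(\nu-\nu_0)/t^2$ is analytic there.

Let
$$Y=\Big\{(X_0,X,w,v)\in(\mathbb C^{n+1}\setminus0)\times\mathbb C^n\times\mathbb C:\ \sum_jX_jw_j=\nu_0X_0+X_0^3v\Big\}\Big/\mathbb C^*,$$
where $\mathbb C^*$ acts on $(X_0,X,w,v)$ with weights $(1,1,0,-2)$. The linear form $(w,v)\mapsto\sum X_jw_j-X_0^3v$ is never the zero form. So $\pi:Y\to\mathbb{CP}^n$ is a holomorphic affine bundle, modelled on a vector bundle $E$ of rank $n$. In particular $\dim_{\mathbb C}Y=2n$.

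The formulas
$$w=\nu(t)\frac{X_0\bar X}{|X|^2},\qquad v=\frac{\nu(t)-\nu_0}{X_0^2}$$
define a section $\sigma$ of $\pi$. By the properties of $\nu$ above, $\sigma$ is real-analytic on all of $\mathbb{CP}^n$. Let $M=\sigma(\mathbb{CP}^n)$.

We use two kinds of chart.

* Over $X_0=1$, the coordinates are $(x,w)$.
* Over $X_1=1$, write $X_0=z$ and $X=(1,\zeta_2,\dots,\zeta_n)$. The coordinates are $(z,\zeta,v,w_2,\dots,w_n)$, and
$$x=(1,\zeta)/z,\qquad w_1=\nu_0z+z^3v-\sum_{j\ge2}\zeta_jw_j.\tag{12}$$

The charts $X_j=1$ for $j\ge2$ are treated in the same way as the second.

### Step 2: a Hermitian metric on $E$

The derivative $\bar\partial\sigma$ is a well-defined $E$-valued $(0,1)$-form. In the first chart, $\sigma_j=\nu\bar x_j/|x|^2$. The matrix $B=(\partial\sigma_j/\partial\bar x_k)$ has the eigenvalue $t\nu/(1-t)$ with multiplicity $n-1$, and the remaining eigenvalue is $-t^2\nu'$. By (11),
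$$\det B=t^{n+1}\frac{\tau}{(1-\tau)^n}>0.\tag{13}$$
We can therefore define a Hermitian metric $h$ on $E$ over $\{X_0\ne0\}$ by
$$|\bar\partial\sigma(\bar Z)|_h^2=f\,|Z|^2_{FS}\qquad\text{for all }(1,0)\text{-vectors }Z.\tag{14}$$

**Claim.** *The metric $h$ extends to a positive-definite analytic Hermitian metric over $\mathbb{CP}^n$.*

In any linear fibre coordinates, the dual metric is $f^{-1}$ times the Gram matrix of the components of $\bar\partial\sigma$. In the second chart put $Q=1+|\zeta|^2$, so that $t=|z|^2/(|z|^2+Q)$. The components of $\sigma$ are
$$\sigma_v=\frac{\nu-\nu_0}{z^2},\qquad\sigma_j=\frac{\nu z\bar\zeta_j}{Q}\quad(j\ge2).$$
After an analytic unipotent change of frame, the components of $\bar\partial\sigma$ become
$$\beta_1=\bar\partial\sigma_v=z^{-2}\nu'\,\bar\partial t,\qquad
\beta_j=\bar\partial\sigma_j-\frac{z^3\bar\zeta_j}{Q}\,\bar\partial\sigma_v=\nu z\,\bar\partial(\bar\zeta_j/Q).$$

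The forms $\bar\partial(\bar\zeta_j/Q)=\sum_k(\log Q)_{j\bar k}\,d\bar\zeta_k$ are linearly independent. They are orthogonal to $\bar\partial t$, because $\nabla t$ is tangent to the lines $\zeta=\text{const}$. Also $|\bar\partial t|^2_{FS}=t(1-t)$.

Each of $t$, $-\nu'$ and $f$ is $|z|^2$ times a positive analytic function. So the Gram matrix of $\beta_1,\dots,\beta_n$ is $|z|^2$ times a positive-definite analytic matrix. Dividing by $f$ proves the claim. By continuity, (14) holds everywhere.

### Step 3: a Kähler metric for which the angles are equal

Define an analytic function $\Theta$ on $Y$ by $\Theta(e)=|e-\sigma(\pi(e))|_h^2$, and put
$$\omega_0=\pi^*\omega_{FS}+i\partial\bar\partial\Theta.$$
In either chart, denote the fibre coordinates by $w_j$. Put $y_j=w_j-\sigma_j$ and $\vartheta_j=\partial y_j=dw_j-\partial\sigma_j$. Along $M$ we have $y=0$, and $\bar\partial y=-\bar\partial\sigma$. So (14) gives
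$$\omega_0=(1+f)\,\pi^*\omega_{FS}+i\sum_{j,k}h_{j\bar k}\,\vartheta_j\wedge\bar\vartheta_k\qquad\text{at points of }M.\tag{15}$$
Thus $\omega_0$ defines an analytic Kähler metric $g_0$ near $M$.

The pullback $\sigma^*\vartheta=\bar\partial\sigma$ is complex antilinear and satisfies (14). Hence the last term of (15) contributes $f\,g_{FS}$ to the induced metric and $-f\,\omega_{FS}$ to the induced form. Therefore
$$\sigma^*g_0=(1+2f)\,g_{FS},\qquad\sigma^*\omega_0=\omega_{FS}.$$
So $M$ has equal Kähler angles, $I$ is the standard complex structure of $\mathbb{CP}^n$, and
$$\cos\theta=\frac1{1+2f}=\frac{1-\tau}{1+\tau},\qquad\tan^2\frac\theta2=\tau,\qquad u=\tfrac12(\phi_0-\log\varepsilon).\tag{16}$$

### Step 4: the Einstein equation

In the first chart put
$$dV_e=\prod_j(i\,dx_j\wedge d\bar x_j)\wedge\prod_j(i\,dw_j\wedge d\bar w_j),\qquad dV=\tau^{n-2}\,dV_e.$$
The coordinate change (12) has Jacobian $\pm z^{-(n+1)}z^3=\pm z^{2-n}$. Since $\tau/|z|^2$ is positive and analytic, $dV$ extends to a positive analytic volume form on $Y$.

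By (14), $\det h=f^n\,t^{n+1}/(\det B)^2$ in the first chart. Using (13) and (15), we find that along $M$
$$\frac{\omega_0^{2n}}{(2n)!}=(1+f)^nf^n\Big(\frac{t^{n+1}}{\det B}\Big)^2dV_e=\tau^{n-2}\,dV_e=dV.$$
By continuity, the two ends of this identity agree on all of $M$.

Consider the operator
$$\mathcal F[\psi]=2\log\frac{(\omega_0+i\partial\bar\partial\psi)^{2n}}{(2n)!\,dV}+2(n-2)(\Theta+\psi).$$
We have just shown that $\mathcal F[0]=0$ on $M$. The linearization at $0$ is $\Delta_{g_0}+2(n-2)$. Proposition 3 gives a solution $\psi$ near $M$ whose $2$-jet vanishes along $M$.

Put $\omega=\omega_0+i\partial\bar\partial\psi$. It agrees with $\omega_0$ at points of $M$. Hence it is a Kähler form on a neighbourhood $N$ of $M$, and the conclusions of Step 3 still hold.

In the first chart, $\omega=i\partial\bar\partial\phi$ with $\phi=\phi_0+\Theta+\psi$. The equation $\mathcal F[\psi]=0$ becomes
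$$\det(\phi_{a\bar b})=\varepsilon^{n-2}e^{-(n-2)\phi}.\tag{17}$$
Thus $\mathrm{Ric}=(n-2)g$ on a dense open set, and hence on all of $N$.

### Step 5: minimality

We compute the form $\xi$ of §2 over $\{X_0\ne0\}$. By (17), the connection form of $\det_{\mathbb C}TN$ in the frame dual to $dx_1\wedge\dots\wedge dw_n$ is $-(n-2)\partial\phi$. Since $d\Theta$ and $d\psi$ vanish at points of $M$, this form pulls back to $-(n-2)\partial\phi_0$.

Moreover,
$$\sigma^*(dx_1\wedge\dots\wedge dx_n\wedge dw_1\wedge\dots\wedge dw_n)=\det B\;dx_1\wedge\dots\wedge dx_n\wedge d\bar x_1\wedge\dots\wedge d\bar x_n,$$
and $\det B>0$. So the coordinate frame differs from $E_1\wedge\dots\wedge E_{2n}$ by a factor of locally constant argument. Such a factor does not change the imaginary part of the connection form. Using (16),
$$\xi=-(n-2)\operatorname{Im}\partial\phi_0=-\tfrac{n-2}{2}\,d^I\phi_0=-(n-2)\,d^Iu.$$

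Comparison with (2) gives $g(H,JX)=0$ for every tangent vector $X$. The normal components of the vectors $JX$ span the normal space, so $H=0$ over $\{X_0\neq0\}$. By continuity, $M$ is minimal everywhere.

By (16), the complex points of $M$ form the hyperplane $\{X_0=0\}$, and $M$ has no Lagrangian points. This proves Theorem C. ∎

## References

[Ba] S. Banach, *Über homogene Polynome in $(L^2)$*, Studia Math. 7 (1938), 36–44.

[Br] R. L. Bryant, *Calibrated embeddings in the special Lagrangian and coassociative cases*, Ann. Global Anal. Geom. 18 (2000), 405–435.

[FL] S. Friedland and L.-H. Lim, *Nuclear norm of higher-order tensors*, Math. Comp. 87 (2018), 1255–1281.

[G] A. Ghigi, *A generalization of Cayley submanifolds*, Internat. Math. Res. Notices 2000, no. 15, 787–800.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

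[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. II, Interscience, 1969.

[LS] G. Li and I. M. C. Salavessa, *Bernstein–Heinz–Chern results in calibrated manifolds*, arXiv:0802.0946.

[MM] M. J. Micallef and J. D. Moore, *Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes*, Ann. of Math. 127 (1988), 199–227.

[N] M. Nagumo, *Über das Anfangswertproblem partieller Differentialgleichungen*, Japan. J. Math. 18 (1942), 41–47.

[S] I. M. C. Salavessa, *On the Kähler angles of submanifolds*, Portugaliae Math. 60 (2003), no. 2; arXiv:math/0204349.

[SP] I. M. C. Salavessa and A. Pereira do Vale, *Cayley submanifolds of Calabi–Yau 4-folds*, arXiv:math/0408206.

[SV] I. M. C. Salavessa and G. Valli, *Minimal submanifolds of Kähler–Einstein manifolds with equal Kähler angles*, Pacific J. Math. 205 (2002), 197–235; arXiv:math/0002050.

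[W] J. G. Wolfson, *Minimal surfaces in Kähler surfaces and Ricci curvature*, J. Differential Geom. 29 (1989), 281–294.
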